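\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\tr{\operatorname{tr}}
\newcommand\dv{\operatorname{div}}
\newcommand\ric{\operatorname{Ric}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\intr{\operatorname{int}}
\newcommand\D{\nabla}
\newcommand\Om{\Omega}
\newcommand\E{\mathcal E}
\newcommand\e{\epsilon}

\title{On the size of bodies outside black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that outside the apparent horizons of an initial data set $(V,g,K)$ of dimension $3\le n\le 7$ there is, for each $\e>0$, a metric $\hat g\ge g$ whose scalar curvature is pointwise at least $2(\mu-|J|)-\e$. Bounds on the metric size of a body thus pass from time-symmetric to general initial data with no loss in the constant. In particular, the bound $2\pi/\sqrt{3c}$ of Galloway and \'O Murchadha holds for the Schoen--Yau radius of such a body, and the thresholds in the known black hole existence theorems are lowered.
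\end{abstract}

\section{Introduction}

An initial data set $(V,g,K)$ determines an energy density $\mu$ and a momentum density $J$. When $K=0$, the scalar curvature of $g$ is $2\mu$, and Riemannian geometry then limits the size of a region of high density. For general $K$ the scalar curvature has no such lower bound. Two devices have been used to get around this. Schoen and Yau \cite{SY} pass to a solution of Jang's equation, on which the curvature bound survives in an integrated form. Galloway and \'O Murchadha \cite{GOM} replace minimal surfaces by marginally outer trapped surfaces (MOTSs). The first device loses a constant. The second keeps the constant, but measures size by means of the MOTSs themselves.

In this paper we prove that, away from black and white holes, the general case reduces to the time-symmetric one with no loss. We construct metrics $\hat g$ whose scalar curvature $\hat S$ satisfies
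\[
\hat g\ge g,\qquad \hat S\ge 2(\mu-|J|)-\e
\]
at every point. Section 2 collects the facts we need about MOTSs. In Section 3 we state the theorem, compare it with earlier work and apply it to the size of bodies. In Section 4 we construct the metric, adapting a system of equations recently introduced for the Penrose inequality \cite{O1,O2}.

\section{Marginally outer trapped surfaces}

Throughout, $V$ is a compact connected oriented manifold of dimension $3\le n\le7$ with nonempty boundary, and $m=n-1$. The metric $g$ and the symmetric tensor $K$ are smooth. With $S$ the scalar curvature of $g$,
\[
2\mu=S+(\tr K)^2-|K|^2,\qquad J=\dv\big(K-(\tr K)g\big).
\]
No energy condition is assumed. It is convenient to embed $V$ in a closed manifold $X$ of the same dimension, such as its double, and to extend $g$ and $K$ smoothly to $X$ in any way.

A hypersurface $\Sigma$ with unit normal $\nu$ has null expansion
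\[
\theta_K=H+\tr_\Sigma K,\qquad H=\dv_\Sigma\nu .
\]
On the boundary of a domain we use the outward normal. We always assume that $V$ is {\it null mean convex}, that is, $\theta_K>0$ and $\theta_{-K}>0$ on $\partial V$. Large coordinate spheres in asymptotically flat data have this property.

An {\it apparent horizon} is the boundary of a smooth compact domain $D\subset\intr V$, possibly disconnected, on which either $\theta_K\equiv0$ or $\theta_{-K}\equiv0$. We say that it {\it encloses} the points of $D$. We use the following existence theorem of Andersson and Metzger \cite{AM} and Eichmair \cite{E}; see also \cite{AEM}.

\begin{thm}\label{exist}
Suppose $\theta_K>0$ on $\partial V$, and let $U\subset\intr V$ be a nonempty smooth compact domain with $\theta_K<0$ on $\partial U$. Then there is a smooth compact domain $D\subset \intr V$, with $U\subset\intr D$, such that $\theta_K=0$ on $\partial D$.
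\end{thm}

(One applies the barrier theorem of those papers to each component of $V\setminus U$ that meets $\partial V$, and adds the remaining components to $D$.)

We shall meet trapped sets that are not smooth. For $\delta>0$, call a nonempty compact set $E\subset V$ {\it $\delta$-trapped} if it has the following property. Whenever $x\in E$ and $\psi$ is a smooth function near $x$ with $\psi(x)=0$, $d\psi(x)\ne0$ and $\psi\le0$ on $E$, the hypersurface $\{\psi=0\}$, oriented by $\D\psi$, has $\theta_K\le-\delta$ at $x$.

\begin{prop}\label{weak}
Every $\delta$-trapped set is enclosed by an apparent horizon.
\end{prop}

\begin{proof}
Since $\theta_K>0$ on $\partial V$, the set $E$ lies in $\intr V$. When a hypersurface is moved inward through its parallel hypersurfaces, $H$ increases at the rate $|I\!I|^2+\ric(\nu,\nu)$, and $\nu$ is parallel along each normal geodesic. So $\theta_K$ decreases at a rate of at most some $C_1>0$, depending only on $\ric$ and $\D K$.

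Fix $0<r<\min\{\delta/C_1,\,d(E,\partial V)\}$ and a smooth compact neighborhood $U$ of $E$ in $\{d(\cdot,E)<r\}$. Choose a smooth $\rho\ge0$, supported in $\{d(\cdot,E)<r\}$, so large on $\partial U$ that $\theta_{K-\rho g}=\theta_K-m\rho<0$ there. Theorem \ref{exist}, applied to $K-\rho g$, gives a domain $D\supset U$ with $\theta_K=m\rho\ge0$ on $\partial D$.

Let $\gamma$ be a shortest geodesic from $\partial D$ to $E$, running from $y$ to $x$, and let $\ell$ be its length. Bend $\partial D$ outward near $y$, keeping its tangent plane at $y$ and lowering its principal curvatures there by $\e'>0$. The resulting hypersurface $\Sigma'$ is still at distance $\ell$ from $E$. The index form of $\gamma$ is now positive definite, so $\Sigma'$ has no focal point on $\gamma$. Its parallel hypersurface at distance $\ell$ is therefore smooth at $x$, and has $E$ on its inner side. Hence $-\delta\ge-m\e'-C_1\ell$. Letting $\e'\to0$ gives $\ell>r$. Thus $\rho=0$ on $\partial D$, and $\partial D$ is an apparent horizon.
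\end{proof}

\section{On the size of material bodies}

By a {\it body} we mean a compact domain $\Om\subset V$. Suppose that $\mu-|J|\ge c>0$ on $\Om$. For $n=3$, Galloway and \'O Murchadha \cite{GOM}, extending \cite{OM}, proved that
\begin{equation}\label{gom}
R(\Om)\le\frac{2\pi}{\sqrt{3c}},
\end{equation}
where $R(\Om)$ is the supremum of the radii of symmetric-stable MOTSs with boundary in $\Om$. Galloway \cite{G} later gave diameter bounds for closed MOTSs. Hu, Xu and Zhang \cite{HXZ} showed that the constant in \eqref{gom} is optimal as a bound for the diameter of stable minimal surfaces.

The radius $R(\Om)$ depends on $K$, and is informative only when $\Om$ contains many MOTSs. The following measures of size depend on $g$ alone.
\begin{itemize}
\item For $n=3$, the {\it Schoen--Yau radius} $\Rad_{sy}(\Om)$ is the supremum of those $r$ for which some simple closed curve, at distance more than $r$ from $\partial\Om$, bounds a disc in $\Om$ but not in its own $r$-neighborhood.
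\item The {\it torical radius} $\Rad_t(\Om)$ is the supremum of the widths $d(\partial_-,\partial_+)$ of nonPSC bands immersed in $\Om$. A nonPSC band is a compact connected oriented $n$-manifold with boundary $\partial_-\sqcup\partial_+$, both parts nonempty, in which no closed hypersurface separating $\partial_-$ from $\partial_+$ admits a metric of positive scalar curvature.
\item The {\it cubical radius} $\Rad_c(\Om)$ is the supremum of $(\sum\ell_i^{-2})^{-1/2}$ over $n$-cubes immersed in $\Om$, where the $\ell_i$ are the distances between opposite faces.
\end{itemize}
Schoen and Yau \cite{SY} proved that $V$ contains an apparent horizon if $\Rad_{sy}(\Om)\ge\pi\sqrt{3/(2c)}$. Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ} reached the same conclusion for $3\le n\le 7$ when $\Rad_t(\Om)$ or $\Rad_c(\Om)$ is at least
\begin{equation}\label{old}
\pi\sqrt{\frac{2n}{(n+1)c}} ,
\end{equation}
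and showed that $\Rad_{sy}\le\Rad_t$. (See also the work of Chow and Wan cited there.)

For $n=3$ these constants exceed the one in \eqref{gom}. The reason is that Jang's equation yields a metric $\bar g\ge g$ for which $-2\bar\Delta+\bar S\ge2(\mu-|J|)$ holds only as an inequality of quadratic forms. The sharp band inequality under that condition is strictly weaker than under a pointwise bound \cite[Theorem 1.1]{HKKZ}. Our main result removes the Laplacian.

\begin{thm}\label{main}
Let $(V,g,K)$ be a compact null mean convex initial data set, $3\le n\le7$. Let $\Om\subset V$ be a compact set, no point of which is enclosed by an apparent horizon. Then for every $\e>0$ there is a smooth Riemannian metric $\hat g$ on $V$ such that
\[
\hat g\ge g\ \text{ on } V,\qquad \hat S\ge2(\mu-|J|)-\e\ \text{ on }\Om .
\]
\end{thm}

If $V$ contains no apparent horizon, one may take $\Om=V$. The restriction $n\le7$ enters only through Theorem \ref{exist}. The proof gives the result for all $n\ge3$ if $\Om$ meets no set that is $\delta$-trapped, for $K$ or $-K$, with $\delta>0$. We make no assertion about the mean curvature of $\partial V$ in the metric $\hat g$.

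\begin{cor}\label{transfer}
Let $\Om$ be a body, and let $\mathcal R(\Om,g')$ be any quantity that does not decrease when the metric $g'$ is increased. Suppose that, for all $c>0$, one has $\mathcal R(\Om,g')\le\beta/\sqrt c$ whenever $g'$ has scalar curvature at least $2c$. If $\mu-|J|\ge c>0$ on $\Om$, then either $\mathcal R(\Om,g)\le\beta/\sqrt c$, or an apparent horizon encloses a point of $\Om$.
\end{cor}

\begin{proof}
If no point of $\Om$ is enclosed, then $\mathcal R(\Om,g)\le\mathcal R(\Om,\hat g)\le\beta/\sqrt{c-\e/2}$ for all small $\e$.
\end{proof}

\begin{cor}\label{size}
Let $\mu-|J|\ge c>0$ on the body $\Om$, and suppose that $\Rad_t(\Om)$ or $\Rad_c(\Om)$ exceeds
\begin{equation}\label{new}
\pi\sqrt{\frac{2(n-1)}{nc}} .
\end{equation}
Then an apparent horizon encloses a point of $\Om$. For $n=3$, the same holds if $\Rad_{sy}(\Om)>2\pi/\sqrt{3c}$.
\end{cor}

\begin{proof}
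If the scalar curvature is at least $2c$, then \eqref{new} bounds the width of every nonPSC band with $n\le7$ \cite{Gr,R}, and bounds $(\sum\ell_i^{-2})^{-1/2}$ for every cube \cite{Gr,WXY}. Apply Corollary \ref{transfer}, and use $\Rad_{sy}\le\Rad_t$.
\end{proof}

Thus \eqref{old} is replaced by the smaller number \eqref{new}, and the horizon is located relative to the body. In dimension three we recover the constant of \eqref{gom}, now for the original radius of Schoen and Yau.

We comment on the sharpness of Theorem \ref{main}. The hypothesis on horizons is needed. Let $V$ be a Euclidean ball, with $K=g$ on a smaller ball $\Om$ and $K=0$ near $\partial V$. Then $\mu-|J|=n(n-1)/2$ on $\Om$, while $\Rad_c(\Om)$ can be arbitrarily large.

The factor $2$ cannot be increased. Take $K=0$ and $g=dr^2+\varphi(r)^2|dx|^2$ on $\mathbb R\times\mathbb R^{n-1}$. Here $\varphi>0$ is smooth, equals $\cos^{2/n}(nr/2)$ for $|r|\le\ell$, where $\ell<\pi/n$, and is constant for $|r|\ge\pi$. The hyperplanes $x^1={\rm const}$ are totally geodesic, so by the maximum principle there is no closed minimal hypersurface. For $V$ take a large solid cylinder $\{|x|\le L\}$, closed off by convex caps in the flat regions; it is strictly mean convex. On $\{|r|\le\ell\}$ we have $\mu=c=n(n-1)/2$. As $L\to\infty$ and $\ell\to\pi/n$, this slab contains cubes with $(\sum\ell_i^{-2})^{-1/2}\to2\pi/n$, which is the value \eqref{new}. So \eqref{new} is optimal for $\Rad_c$, and a factor larger than $2$ in Theorem \ref{main} would contradict the cube inequality. We do not claim that \eqref{new} is optimal for the other two radii.

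\section{On the deformation of initial data}

Bray and Khuri \cite{BK} generalized the Jang deformation of \cite{SY2} to metrics $g+u^2df^2$, and proposed to choose $u$ so that the divergence term in the scalar curvature vanishes. A pointwise curvature bound would follow. Their system is degenerate, however, and can fail to have radial solutions \cite{Ja}. In \cite{BDKS} a variant is solved for a special class of tensors $K$.

The work closest to ours is that of OpenAI on the Penrose inequality \cite{O1,O2}. There $u$ is tied to a conformal factor through a large parameter, and the outcome is a metric $\hat g\ge(1-\e)g$ with $\hat S\ge0$. We take our scheme from that work. This includes the ansatz and the pair of equations, with the variable $Z$ and the matrix $A$ below. It also includes the penalty that bounds the conformal factor from below, the control of the height by weakly trapped sets, and the derivation of bounds polynomial in the parameter.

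A large conformal factor preserves the sign of the scalar curvature, but not a positive lower bound for it. The main new point is therefore to show that the conformal factor is close to $1$ outside a set so small that a second conformal change repairs the loss. We also use a source term of linear growth, which makes the regularity theory short. No result of \cite{O1,O2} is assumed.

We work on the closed manifold $X$. Norms, traces, derivatives and integrals refer to $g$ unless otherwise marked. Given $p\ge n^2$ and smooth functions $f$ and $t$, set
\begin{gather*}
u=e^{pt},\qquad W=\sqrt{1+u^2|\D f|^2},\qquad w=\frac{u\D f}{W},\qquad N=uW,\\
\bar g=g+u^2df^2,\qquad \tilde g=e^{2t}\bar g,\qquad Z=mt+\log W,\qquad B=\frac uW\D^2f-K,\\
a=m+p|w|^2,\qquad A=g^{-1}-\frac{m+p}{a}\,w\otimes w,\qquad \chi=\frac m{aW^2}.
\end{gather*}
At a given point write $w=|w|e$ with $e$ a unit vector, and let $\perp$ denote components orthogonal to $e$. Both $A$ and $\bar g^{-1}$ are the identity on $e^\perp$. Their eigenvalues in the direction $e$ are $\chi$ and $W^{-2}=1-|w|^2$ respectively, and
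\begin{equation}\label{chi}
\chi\le W^{-2}\le p\chi .
\end{equation}
Differentiating $Z$ gives
\begin{equation}\label{dZ}
\D Z-K(w)=a\D t+B(w).
\end{equation}
Finally, put
\begin{gather*}
F=A^{ij}B_{ij},\qquad Y=A\big(\D Z-K(w)\big),\qquad \Xi=N^{-1}\dv(NY),\\
\E=A^{ij}\big(B_{ik}B_j{}^k+\D_it\,\D_jt\big).
\end{gather*}

\begin{prop}\label{curv}
There is a constant $C_0=C_0(n)$ such that
\[
\tfrac12e^{2t}\tilde S\ge\mu-|J|+F\tr K-2F^2+w(F)-\Xi+\frac1p\sqrt{1+\E}-\frac{C_0}p .
\]
\end{prop}

\begin{proof}
We first derive a form of the identity of \cite{BK}. In the static spacetime $-u^2dz^2+\bar g$, the graph $z=f$ has induced metric $g$. Its future unit normal $\mathbf n$ satisfies $\partial_z=N(\mathbf n-w)$. Since $\partial_z$ is a Killing field, the second fundamental form of the graph is
\[
h=\frac1{2N}\mathcal L_{Nw}\,g=\frac uW\D^2f+p\,(dt\otimes w+w\otimes dt).
\]
The Einstein tensor of a static metric satisfies $G(\partial_z,\cdot)=-\frac12\bar S\langle\partial_z,\cdot\rangle$. Evaluating on $\mathbf n$ gives $\frac12\bar S=\mu_h-J_h(w)$, where $\mu_h$ and $J_h$ are the densities of $(g,h)$. With $P=h-K$ and $P^*=P-(\tr P)g$,
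\[
\mu_h-\mu=\tfrac12\langle P^*,P\rangle-\langle P^*,h\rangle,\qquad
(J_h-J)(w)=N^{-1}\dv\big(NP^*(w)\big)-\langle P^*,h\rangle .
\]
Moreover $e^{2t}\tilde S=\bar S-2m\bar\Delta t-m(m-1)|dt|^2_{\bar g}$, and $\bar\Delta t=N^{-1}\dv(N\bar\D t)-p|dt|_{\bar g}^2$. Hence, with $p'=p-\frac{m-1}2$,
\begin{equation}\label{id}
\tfrac12e^{2t}\tilde S=\mu-J(w)+\tfrac12\langle P^*,P\rangle+mp'|dt|^2_{\bar g}-N^{-1}\dv\big(N(P^*(w)+m\bar\D t)\big).
\end{equation}

Let $b=B_{ee}$ and $y=b+p|w|t_e$, and let $B_0$ be the trace-free part of $B_\perp$. Then
\[
P_{ee}=b+2p|w|t_e,\qquad P_{e\perp}=B_{e\perp}+p|w|\D_\perp t,\qquad P_\perp=B_\perp,\qquad \tr B_\perp=F-\chi b .
\]
Using $mW^{-2}=a\chi$ and \eqref{dZ}, we find $P^*(w)+m\bar\D t=Y-Fw$. Since $\dv(Nw)=N\tr h$, the last term of \eqref{id}, with its sign, equals
\[
-\Xi+w(F)+F(\tr K+P_{ee}+\tr B_\perp).
\]
Also $\frac12\langle P^*,P\rangle=\frac12|B_0|^2+|P_{e\perp}|^2-\frac{m-1}{2m}(\tr B_\perp)^2-P_{ee}\tr B_\perp$, and $bP_{ee}=y^2-p^2|w|^2t_e^2$. Collecting terms,
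\[
\tfrac12e^{2t}\tilde S=\mu-J(w)+F\tr K+w(F)-\Xi+\tfrac{m+1}{2m}F^2-\tfrac1mF\chi b+Q_1,
\]
where
\[
Q_1=\tfrac12|B_0|^2+|P_{e\perp}|^2+mp'|\D_\perp t|^2+\chi\Big[y^2+\big(mp-\tfrac{m-1}2a\big)t_e^2-\tfrac{m-1}{2m}\chi b^2\Big].
\]
Because $\chi p|w|^2\le m(1-|w|^2)$, we have
\[
\chi b^2\le2y^2+2mp(1-|w|^2)t_e^2 .
\]
The bracket is therefore at least $y^2/m+\big(p-\frac{m(m-1)}2\big)t_e^2$, and so
\[
Q_1\ge Q:=\tfrac12|B_0|^2+|P_{e\perp}|^2+\tfrac p2|\D_\perp t|^2+\chi\big(\tfrac1my^2+\tfrac p2t_e^2\big).
\]
The same bound gives $\chi^2b^2\le4mQ$, whence $\frac1m|F\chi b|\le\frac12Q+F^2$.

It remains to compare $Q$ with
\[
\E=|B_\perp|^2+(1+\chi)|B_{e\perp}|^2+\chi b^2+|\D_\perp t|^2+\chi t_e^2 .
\]
We have $|B_\perp|^2\le|B_0|^2+F^2+\chi^2b^2$, $|B_{e\perp}|^2\le2|P_{e\perp}|^2+2p^2|\D_\perp t|^2$ and $b^2\le2y^2+2p^2t_e^2$. Hence $\E\le C(n)\,p\,(Q+F^2)$, and
\[
\tfrac1p\sqrt{1+\E}\le\tfrac12(Q+F^2)+C_0/p .
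\]
Since $|w|<1$, the proposition follows.
\end{proof}

Fix a smooth function $\zeta\ge0$ on $X$ whose zero set is $V$. Fix a smooth $\eta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For a constant $\tau>0$ we consider the system
\begin{align}
F&=(\tau+\tau^{-1}\zeta u)f,\label{S1}\\
\Xi&=\frac1p\sqrt{1+\E}+\tau w(f)-p^2\eta(pt).\label{S2}
\end{align}
At a critical point of $f$ we have $F=u\Delta f-\tr K$. By the maximum principle, \eqref{S1} thus implies
\begin{equation}\label{height0}
|\tau f|\le C_K:=\max_X|\tr K| .
\end{equation}
The hypothesis on horizons is used only to improve this bound on $\Om$.

\begin{prop}\label{height}
Let $\Om$ be as in Theorem \ref{main}, and let $\delta>0$. There is a $\tau>0$ such that, for every $p\ge n^2$, every smooth solution of \eqref{S1} with $t\ge0$ satisfies $|\tau f|\le\delta$ on $\Om$.
\end{prop}

\begin{proof}
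Suppose not. After replacing $(f,K)$ by $(-f,-K)$ if necessary, we obtain $\tau_i\to0$ and solutions for which $\phi_i=\tau_if_i$ exceeds $\delta$ somewhere on $\Om$. The function
\[
\phi^*(x)=\limsup_{i\to\infty,\ x'\to x}\phi_i(x')
\]
is bounded and upper semicontinuous. So $E=\{\phi^*\ge\delta\}$ is compact, and it meets $\Om$. We show that $E$ is $\delta$-trapped, which contradicts Proposition \ref{weak}. Dropping the index $i$, equation \eqref{S1} reads
\begin{equation}\label{phi}
\frac u{\tau W}A^{jk}\D_j\D_k\phi-A^{jk}K_{jk}=\phi+\tau^{-2}\zeta u\phi,\qquad u\ge1 .
\end{equation}

First, $E\subset V$. Suppose $x\in E\setminus V$, and take a small closed ball about $x$ on which $\zeta\ge\zeta_0>0$. Choose a smooth $\psi\ge0$ that vanishes at $x$ and exceeds $C_K$ on the boundary of the ball. For infinitely many $i$, the function $\phi_i-\psi$ has an interior maximum at which $\phi_i\ge\delta/2$. There \eqref{phi} gives $\tau_i^{-2}\zeta_0u\delta/2\le Cu/\tau_i+C$, with $C$ independent of $i$. This is false for large $i$.

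Now let $x\in E$ and $\psi$ be as in the definition of a $\delta$-trapped set. Subtract $d(x,\cdot)^4$ from $\psi$ and restrict to a small closed ball about $x$. We may then assume that $d\psi\ne0$, and that $\psi<0$ on $E\setminus\{x\}$. For large $\lambda$ let
\[
G(r)=-\lambda^{-1}e^{\lambda^2(\delta-r)} .
\]
The maximum of $G(\phi^*)+\psi$ is at least $-1/\lambda$. So at any maximum point $z$ we have $\psi(z)\ge-1/\lambda$ and $\phi^*(z)\ge\delta-o(1)$ as $\lambda\to\infty$. It follows that $z\to x$.

Fix $\lambda$ so large that all these points are interior and have $\phi^*>0$. By the definition of $\phi^*$, along a subsequence there are maximum points $z_i$ of $G(\phi_i)+\psi$ that converge to such a point $z$, with $\phi_i(z_i)\to\phi^*(z)$. At $z_i$,
\[
G'\D\phi_i=-\D\psi,\qquad G'\D^2\phi_i\le-\D^2\psi-G''d\phi_i\otimes d\phi_i .
\]
By \eqref{height0}, the numbers $G'$, $1/G'$ and $G''$ are bounded independently of $i$. Hence $|\D f_i|\to\infty$ at $z_i$, and so $|w|\to1$ and $\chi\to0$. Since $u/(\tau W)=|w|/|\D\phi_i|$, the limit of \eqref{phi} shows that the level set of $\psi$ through $z$ has $-\theta_K\ge\phi^*(z)$ at $z$. Letting $\lambda\to\infty$ gives $\theta_K\le-\delta$ at $x$.
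\end{proof}

From now on $\tau$ is fixed. Constants $C$ may depend on $\tau$, $\zeta$ and $(X,g,K)$, but not on $p$ unless we say so.

\begin{prop}\label{apriori}
For all sufficiently large $p$ and all $s\in[0,1]$, every smooth solution of \eqref{S1}, \eqref{S2}, with $sK$ in place of $K$, satisfies
\[
t>0,\qquad \int u\le Cp^5,\qquad e^Z\le p^C .
\]
In particular, $g\le\tilde g\le p^Cg$.
\end{prop}

\begin{proof}
We write $K$ for $sK$. All constants will be uniform in $s$.

\smallskip
{\it Step 1: the lower bound for $t$.} Suppose that $t\le0$ at a minimum point of $t$. At that point $u\le1$, $\D u=0$ and $\D^2u\ge0$. By \eqref{S1} and \eqref{height0}, $|F|\le C$ and $w(F)\ge\tau w(f)-C$. So Proposition \ref{curv} and \eqref{S2} give
\[
e^{2t}\tilde S\ge2p^2-C .
\]
On the other hand, $e^{2t}\tilde S\le\bar S$ at a minimum of $t$. Now $\bar g$ is the metric of the graph $z=f$ in the Riemannian warped product $g+u^2dz^2$. Where $\D u=0$, this graph has second fundamental form $h=B+K$, and the Gauss equation reads
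\[
\bar S=S-2\ric(w,w)-\frac2u\big(|w|^2\Delta u-\D^2u(w,w)\big)+(\tr_{\bar g}h)^2-|h|_{\bar g}^2 .
\]
Therefore $\bar S\le C+(\tr h_\perp)^2+2W^{-2}h_{ee}\tr h_\perp$. Here $\tr h_\perp=-\chi b+O(1)$ and $h_{ee}=b+O(1)$. By \eqref{chi},
\[
\bar S\le C+W^{-2}\big(C|b|-\chi b^2\big)\le C+\frac{C}{W^2\chi}\le Cp .
\]
For large $p$ this is a contradiction. Thus $t>0$ and $u>1$.

\smallskip
{\it Step 2: an integral bound.} We have $\int N\Xi=0$ and $Nw(f)=W^2-1$. Also $u<3$ wherever $\eta(pt)\ne0$. So \eqref{S2} gives
\[
\int\Big(\frac1pN\sqrt{1+\E}+\tau(W^2-1)\Big)\le3p^2\int W\le\frac\tau2\int W^2+Cp^4 .
\]
Hence
\begin{equation}\label{int}
\int\big(N\sqrt{1+\E}+W^2\big)\le Cp^5 ,
\end{equation}
which contains the stated bound on $\int u$.

\smallskip
{\it Step 3: a Sobolev inequality.} Let $\kappa=n/(n-1)$, and write $|\cdot|_A$ for the norm defined by $A$. We claim that for smooth $\psi\ge0$,
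\begin{equation}\label{sob}
\Big(\int\psi^\kappa W\Big)^{1/\kappa}\le Cp^2\int\big(|\D\psi|_A+\psi\sqrt{1+\E}\big)W .
\end{equation}
For an integer $j$, consider the graph of the function $\exp(j)f$ in the product $X\times\mathbb R$. Over the set $\{|pt-j|<1\}$ its metric is comparable to $\bar g$, with absolute constants. By \eqref{chi}, its mean curvature there is at most
\[
C\big(1+|B_\perp|+W^{-2}|b|\big)\le C\sqrt p\,\sqrt{1+\E} .
\]
Embed $X$ isometrically in a Euclidean space. Apply the Michael--Simon inequality \cite{MS} on this graph to $\psi_j=\psi\,(1-|pt-j|)_+$. The volume form of $\bar g$ is $W$ times that of $g$, and $|d\psi_j|_{\bar g}\le\sqrt p\,(|\D\psi|_A+p\psi\sqrt{\E})$. Finally $\sum_j\psi_j=\psi$, with at most two nonzero terms at each point. Summing over $j$ gives \eqref{sob}.

\smallskip
{\it Step 4: iteration.} For $q\ge q_0:=1/(2n)$ put $I_q=\int Ne^{qZ}$. Multiply \eqref{S2} by $Ne^{qZ}$ and integrate by parts. Since $w(f)\ge0$,
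\[
\int Ne^{qZ}\Big(\frac q2|\D Z|_A^2+\frac1p\sqrt{1+\E}\Big)\le(Cq+p^2)I_q\le Cp^2qI_q .
\]
Take $\psi=ue^{qZ}$ in \eqref{sob}, noting that $|\D\psi|_A\le\psi\,(p\sqrt\E+q|\D Z|_A)$. As $u^\kappa\ge u$, we obtain
\[
I_{\kappa q}^{1/\kappa}\le Cp^6q\,I_q .
\]
Iterating over $q=q_0\kappa^i$ yields $\max e^{q_0Z}\le Cp^{6n}I_{q_0}$.

To bound $I_{q_0}$, take $\psi=u$ in \eqref{sob} and use \eqref{int}. This gives $\int u^\kappa W\le p^C$. Since $\kappa(1-q_0)=1+\frac1{2m}\ge1+mq_0/p$,
\[
Ne^{q_0Z}=u^{1+mq_0/p}\,W^{1+q_0}\le(u^\kappa W)^{1-q_0}(W^2)^{q_0}.
\]
H\"older's inequality and \eqref{int} now give $I_{q_0}\le p^C$, and so $e^Z\le p^C$. Because $t>0$ and $W\ge1$, both $e^t$ and $W$ are at most $p^C$. The last assertion follows.
\end{proof}

\begin{prop}\label{solve}
For all sufficiently large $p$, the system \eqref{S1}, \eqref{S2} has a smooth solution on $X$.
\end{prop}

\begin{proof}
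In this proof $p$ is fixed, and constants may depend on it. For fixed $\D f$, the map $t\mapsto Z$ has derivative $a\ge m$. So $t$ is a smooth function of $(Z,|\D f|^2)$, defined for all values of these variables, and we may take $(f,Z)$ as the unknowns. With $sK$ in place of $K$, the system becomes
\begin{equation}\label{sys}
A^{ij}\D_i\D_jf-\frac Wu(\tau+\tau^{-1}\zeta u)f=s\frac WuA^{ij}K_{ij},\qquad \dv(NA\D Z)=\Phi_s .
\end{equation}
The coefficients are smooth functions of $(x,Z,\D f)$, and $\Phi_s$ is a smooth function of $(s,x,Z,\D f,\D Z,\D^2f)$. Where $Z$ and $\D f$ are bounded, both operators are uniformly elliptic and, by \eqref{dZ},
\begin{equation}\label{lin}
|\Phi_s|\le C(1+|\D Z|+|\D^2f|).
\end{equation}

Fix $0<\alpha<1$. Define a map $T_s$ of $C^{2,\alpha}\times C^{1,\alpha}$ to itself by $T_s(f,Z)=(f',Z')$. Here $f'$ solves the first equation of \eqref{sys} and $Z'$ solves
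\[
\dv(NA\D Z')-Z'=\Phi_s-Z,
\]
with all coefficients and $\Phi_s$ evaluated at $(f,Z)$. These linear problems are uniquely solvable, with $(f',Z')\in C^{3,\alpha}\times C^{2,\alpha}$. So $T_s$ is continuous and compact, jointly in $s$. Its fixed points solve \eqref{sys}, and are smooth by repeated use of the Schauder estimates. We join the zero map to $T_1$ through the maps $\sigma T_0$, $0\le\sigma\le1$, followed by the maps $T_s$. By the Leray--Schauder theorem \cite[Theorem 11.6]{GT}, it suffices to bound all their fixed points.

For $T_s$, the bound \eqref{height0} and Proposition \ref{apriori} control $f$, $\D f$ and $Z$. A fixed point of $\sigma T_0$ has $f=0$, $Z=mt$ and
\[
\dv(u\D Z)=\sigma u\Big(\frac1p\sqrt{1+|\D t|^2}-p^2\eta(pt)\Big)+(1-\sigma)Z .
\]
The maximum principle gives $0\le t\le1/p$, and the right side again obeys \eqref{lin}.

Suppose that $\lambda=\max(|\D Z|+|\D^2f|)$ tends to infinity along a sequence of fixed points. In normal coordinates at a maximum point, replace $f$ by $\lambda(f(x/\lambda)-f(0))$ and $Z$ by $Z(x/\lambda)$. The new $\D f$ and $Z$ are uniformly bounded and uniformly Lipschitz, and hence so are the coefficients. The terms of lower order in the first equation tend to zero in $C^{0,1}$. By \eqref{lin}, the right side of the second tends to zero uniformly. Linear interior estimates \cite[Theorems 6.2 and 8.32]{GT} bound the rescaled pair locally in $C^{2,\alpha}\times C^{1,\alpha}$. A subsequence therefore converges to a pair on $\mathbb R^n$, with $Z$ and $\D f$ bounded, such that
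\[
\dv(NA\D Z)=0,\qquad A^{ij}(Z,\D f)\,\partial_i\partial_jf=0,\qquad |\D Z(0)|+|\D^2f(0)|=1 .
\]
By the De Giorgi--Nash theorem, $Z$ is constant. The coefficients $A^{ij}$ then depend on $\D f$ alone. The interior H\"older estimate for the gradient \cite[Theorem 13.6]{GT}, applied to $r^{-1}f(rx)$ as $r\to\infty$, shows that $\D f$ is constant. This is a contradiction.

Thus $\D Z$ and $\D^2f$ are bounded, and the same linear estimates give the required bound in $C^{2,\alpha}\times C^{1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $S_*=2(\mu-|J|)$. Choose $\delta>0$ with $2C_K\delta+4\delta^2\le\e/4$, and then choose $\tau$ as in Proposition \ref{height}. For large $p$, let $(f,t)$ be a solution given by Proposition \ref{solve}. Then $t>0$, and so $|F|=|\tau f|\le\delta$ on $\Om$. Since $w(F)=\tau w(f)$ on $V$, Proposition \ref{curv} and \eqref{S2} give, for large $p$,
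\[
e^{2t}\tilde S\ge S_*-\e/2\quad\text{on }\Om .
\]

It remains to remove the factor $e^{2t}$. Let
\[
\omega=\exp\big((pt-\sqrt p\,)/n\big),\qquad L=\max_V|S_*|+\e .
\]
Where $t\ge p^{-1/2}$ we have $\omega\ge1$, so $1-e^{-2t}\le2p^{-1/2}+\omega$ everywhere. Hence
\begin{equation}\label{defect}
\tilde S\ge S_*-\e/2-2Lp^{-1/2}-L\omega\quad\text{on }\Om .
\end{equation}
By Proposition \ref{apriori},
\begin{equation}\label{small}
\int\omega^n=e^{-\sqrt p}\int u\le Cp^5e^{-\sqrt p}.
\end{equation}
Let $v$ be the smooth solution on $X$ of
\[
-\frac{4(n-1)}{n-2}\tilde\Delta v+v=2L\omega .
\]
Then $v>0$. We claim that $\max v\to0$ as $p\to\infty$.

For $k\ge0$, test the equation with $v_k=(v-k)_+$, and let $\mathrm{vol}_k$ be the $g$-volume of $\{v>k\}$. Put $2^*=2n/(n-2)$. Since $g\le\tilde g\le p^Cg$, the Sobolev inequality of $g$ and H\"older's inequality give
\[
\|v_k\|_{2^*}^2\le p^C\int\omega v_k\le p^C\|\omega\|_n\,\|v_k\|_{2^*}\,\mathrm{vol}_k^{1/2}.
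\]
So for $k'>k$,
\[
\mathrm{vol}_{k'}\le\Big(\frac{p^C\|\omega\|_n}{k'-k}\Big)^{2^*}\mathrm{vol}_k^{\,n/(n-2)} .
\]
Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} yields $\max v\le p^C\|\omega\|_n$. By \eqref{small}, this tends to zero, as claimed.

Now set $\hat g=(1+v)^{4/(n-2)}\tilde g$, so that $\hat g\ge g$. Once $v\le1$, inequality \eqref{defect} gives, on $\Om$,
\[
(1+v)^{\frac{n+2}{n-2}}\hat S=(1+v)\tilde S+2L\omega-v\ge(1+v)\big(S_*-\e/2-2Lp^{-1/2}\big)-v .
\]
Therefore $\hat S\ge S_*-\e$ on $\Om$ when $p$ is large enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEM} L. Andersson, M. Eichmair and J. Metzger, {\it Jang's equation and its applications to marginally trapped surfaces}, arXiv:1006.4601.

\bibitem{AM} L. Andersson and J. Metzger, {\it The area of horizons and the trapped region}, Comm. Math. Phys. {\bf 290} (2009), 941--972.

\bibitem{BDKS} H. Bray, T. Dolmen, M. Khuri and D. Schmidt, {\it Proof of the Penrose conjecture for maximally parameterized initial data sets}, arXiv:2610.20559.

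\bibitem{BK} H. Bray and M. Khuri, {\it P.d.e.'s which imply the Penrose conjecture}, Asian J. Math. {\bf 15} (2011), 557--610.

\bibitem{E} M. Eichmair, {\it The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. {\bf 83} (2009), 551--583.

\bibitem{G} G. J. Galloway, {\it Remarks on the size of apparent horizons}, arXiv:2308.03728.

\bibitem{GOM} G. J. Galloway and N. \'O Murchadha, {\it Some remarks on the size of bodies and black holes}, arXiv:0802.3247.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gr} M. Gromov, {\it Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{HKKZ} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, {\it Spectral torical band inequalities and generalizations of the Schoen--Yau black hole existence theorem}, arXiv:2301.08270.

\bibitem{HXZ} Q. Hu, G. Xu and S. Zhang, {\it The sharp diameter bound of stable minimal surfaces}, arXiv:2411.18928.

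\bibitem{Ja} J. Jaracz, {\it Nonexistence of solutions to the coupled generalized Jang equation/zero divergence system}, Class. Quantum Grav. {\bf 40} (2023).

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, {\it An introduction to variational inequalities and their applications}, Academic Press, 1980.

\bibitem{MS} J. H. Michael and L. M. Simon, {\it Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$}, Comm. Pure Appl. Math. {\bf 26} (1973), 361--379.

\bibitem{OM} N. \'O Murchadha, {\it How large can a star be?}, Phys. Rev. Lett. {\bf 57} (1986), 2466--2469.

\bibitem{O1} OpenAI, {\it The spacetime Penrose inequality and enclosing area}, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, {\it Boundary graph deformations for the spacetime Penrose inequality}, preprint, September 2026, github.com/openai/math.

\bibitem{R} D. R\"ade, {\it Scalar and mean curvature comparison via $\mu$-bubbles}, arXiv:2104.10120.

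\bibitem{SY2} R. Schoen and S.-T. Yau, {\it Proof of the positive mass theorem. II}, Comm. Math. Phys. {\bf 79} (1981), 231--260.

\bibitem{SY} R. Schoen and S.-T. Yau, {\it The existence of a black hole due to condensation of matter}, Comm. Math. Phys. {\bf 90} (1983), 575--579.

\bibitem{WXY} J. Wang, Z. Xie and G. Yu, {\it A proof of Gromov's cube inequality on scalar curvature}, arXiv:2105.12054.

\end{thebibliography}

\end{document}
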